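\documentclass[conference,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pois}{Poisson}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $\pi/4$ lower bound for random access in symmetric linear ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an optimal decoder that must recover one of $k$ information symbols from random linear observations with uniformly random supports and independent nonzero coefficients. Bar-Lev, Elishco, and Gabrys used the rank formula for sparse random matrices to show that, for bounded column weights, it needs at least $(\pi/4-o(1))k$ observations in expectation. We give a short proof that uses only linear algebra and basic properties of Poisson sampling. The idea is to count the symbols that remain recoverable when any one observation is deleted. The proof works over finite and infinite fields and gives the finite-length bound $\pi/4-7(W^2/k)^{1/6}$ on the normalized expected recovery time, where $W$ is the largest column weight. In particular, the theorem extends to weights $W=o(\sqrt{k})$.
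\end{abstract}

\section{Introduction}
In DNA-based storage, each read returns a randomly chosen encoded symbol. The random-access problem, introduced in~\cite{cover}, is to design a code from which any one requested symbol, out of $k$ information symbols, can be decoded after few reads on average. Without coding, the expected number of reads is $k$, and the question is by what factor it can be reduced.

Previous work gives exact formulas for this expectation~\cite{combinatorial}, as well as algorithms and bounds for general linear codes~\cite{wang}. Codes whose columns have weight one or two save a constant factor~\cite{first}, and their finite-length behavior is studied in~\cite{caokiah}. Hofmeister, Bitar, and Yaakobi~\cite{hby} allowed arbitrary bounded weights in binary fully symmetric codes. Under peeling decoding, they obtained codes that need about $0.7869k$ reads, and an asymptotic lower bound of $(\pi/4)k\approx0.7854k$.

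Closest to our work is the paper of Bar-Lev, Elishco, and Gabrys~\cite{beg}, who proved the same lower bound for optimal decoding over arbitrary fields. To our knowledge, theirs is the only previous proof. It starts from the rank formula of Coja-Oghlan et al.~\cite{rank}, a substantial theorem about random matrices with prescribed row and column weights, and transfers it to matrices with independent columns. It then follows the maximizer in that formula, across its jumps, as the number of reads grows. A compactness argument handles degree distributions that vary with $k$.

In this work, we prove the theorem of~\cite{beg} without any of these steps. We never compute the rank or the probability of recovery. Instead, we compare recovery with \emph{robust} recovery, which means that the symbol can still be decoded after any one observation is deleted. Recovery and robust recovery behave like the events that a Poisson variable is at least one and at least two, so a symbol that is recovered early is also recovered robustly fairly early. On the other hand, a dimension count limits how early symbols can be recovered robustly. These two facts give the constant $\pi/4$, with an explicit error term for every $k$.

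Several of our tools have earlier sources. Separating the columns that involve one coordinate is the cavity method, and the auxiliary vectors that we give to the decoder are a variant of the pinning perturbation; both are central to~\cite{rank}. Recoverable coordinates that survive the deletion of one specified equation appear in~\cite{hmz}. The formula for the derivative of the expected rank in Section~\ref{sec:integral} is the one behind the area theorem for the erasure channel~\cite{akt}. Our last integration plays the role of the Cauchy--Schwarz step in~\cite[Lemma~5]{hby}. No result of these papers is assumed below.

\section{Notation and Problem Formulation}\label{sec:model}
We use the model of~\cite{beg}. Let $\F$ be a field with a standard Borel structure for which addition and multiplication are measurable, and let $\mu$ be a probability distribution on $\F\setminus\{0\}$. We write $[k]=\{1,\ldots,k\}$, and $\bfe_1,\ldots,\bfe_k$ for the unit vectors of $\F^k$. Angle brackets denote the span of all the vectors and collections of vectors listed between them. Membership in a span is decided by the vanishing of minors, so all events below are measurable.

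For $0\leq w\leq k$, let $\gamma_w$ be the distribution of a vector in $\F^k$ whose support is a uniformly random $w$-subset of $[k]$ and whose nonzero entries are independent samples from $\mu$. Given a \emph{degree distribution} $P=(p_1,\ldots,p_k)$, the \emph{columns} $\bfv_1,\bfv_2,\ldots$ are drawn independently from $\gamma=\sum_w p_w\gamma_w$. The decoder observes the products $\mathbf{x}^{\mathsf T}\bfv_j$ with an unknown $\mathbf{x}\in\F^k$, and these determine $x_i$ exactly when the columns span $\bfe_i$. The \emph{recovery time} under optimal decoding is therefore
\[
 \tau_i=\inf\{n\geq0:\bfe_i\in\spn{\bfv_1,\ldots,\bfv_n}\}.
\]

For a finite measure $\lambda$ on $\F^k$ with total mass $|\lambda|$, a \emph{Poisson sample with intensity $\lambda$} is a multiset $S$ of $\Pois(|\lambda|)$ many independent vectors with distribution $\lambda/|\lambda|$. Elements are always counted with multiplicity, and $S-\bfy$ denotes $S$ with one copy of $\bfy$ removed. We use the following textbook facts~\cite[Chapters~3--5]{last}.
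\begin{itemize}
\item The parts of $S$ in disjoint sets are independent Poisson samples, and the number of elements in a set $D$ is $\Pois(\lambda(D))$. The image of $S$ under a measurable map is a Poisson sample whose intensity is the image of $\lambda$.
\item A union of independent Poisson samples is a Poisson sample, and the intensities add.
\item For measurable $f\geq0$, the Mecke formula states that
\begin{equation}\label{eq:mecke}
 \E\sum_{\bfy\in S}f(\bfy,S-\bfy)=\int\E[f(\bfy,S)]\,d\lambda(\bfy).
\end{equation}
\end{itemize}

For $\alpha>0$, let $N\sim\Pois(\alpha k)$ be independent of the columns. Then $A=\{\bfv_1,\ldots,\bfv_N\}$ is a Poisson sample with intensity $\alpha k\gamma$. Let
\[
 U(\alpha)=\Prob\{\bfe_i\notin\spn{A}\},
\]
which by symmetry is the same for all $i$. For every $n\geq0$, we have $\int_0^\infty\Prob\{N=n\}\,d\alpha=1/k$. Hence, as in~\cite[Section~V]{beg},
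\begin{equation}\label{eq:area}
 \int_0^\infty U(\alpha)\,d\alpha=\frac1k\sum_{n\geq0}\Prob\{\tau_i>n\}=\frac{\E[\tau_i]}{k}.
\end{equation}

\begin{theorem}\label{thm:main}
For all $\F$ and $\mu$ as above, all positive integers $k$ and $W$, and every degree distribution with $p_w=0$ for $w>W$,
\begin{equation}\label{eq:main}
 \frac{\E[\tau_i]}{k}\geq\frac{\pi}{4}-7\Bigl(\frac{W^2}{k}\Bigr)^{1/6}.
\end{equation}
In particular, $\liminf_{k\to\infty}\E[\tau_i]/k\geq\pi/4$ for every sequence $(P_k)$ of degree distributions whose largest weight is $o(\sqrt{k})$.
\end{theorem}

For a fixed $W$, the last statement is~\cite[Theorem~1]{beg}. The right side of~\eqref{eq:main} is negative when $W>k/2$, so from now on we assume that $W\leq k/2$.

Section~\ref{sec:robust} defines the probability $\rho(\alpha)$ of robust recovery and bounds it from below in terms of $U(\alpha)$. Section~\ref{sec:integral} bounds the integral of $\rho(\alpha)/\alpha^2$ from above and combines the two estimates.

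\section{A Lower Bound on the Probability of Robust Recovery}\label{sec:robust}
Fix $\alpha>0$ and $i\in[k]$, and let $B$ consist of the columns of $A$ whose $i$-th entry is zero. For every other column $\bfu\in A$, we call $\bar\bfu=\bfu-u_i\bfe_i$ its \emph{residual}. Note that $\bfe_i\in\spn{\bfu,\bar\bfu}$. Let $C$ be the multiset of residuals.

A column of weight $w$ has a nonzero $i$-th entry with probability $w/k$. In that case, its residual is distributed as $\gamma_{w-1}$ conditioned on having $i$-th entry zero. Hence, $C$ is a Poisson sample, independent of $B$, with intensity $\alpha\nu_i$, where
\[
 \nu_i=\sum_{w=1}^{W}wp_w\,\gamma_{w-1}(\,\cdot\mid y_i=0).
\]
Each conditioning event has probability $1-(w-1)/k\geq1/2$. Therefore, the measure $\nu=2\sum_{w}wp_w\gamma_{w-1}$, which does not depend on $i$, satisfies
\begin{equation}\label{eq:nu}
 \nu_i\leq\nu,\qquad|\nu_i|\leq W,\qquad|\nu|\leq2W.
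\end{equation}

Fix a real parameter $m>0$. Let $H_1$ and $H_2$ be Poisson samples with intensity $m\nu$, independent of each other, of the columns, and of $N$. We call the elements of $H=H_1\cup H_2$ \emph{hints}. Their expected number is at most $4mW$, which will be small compared with $k$. The same hints are used for all coordinates.

We say that the coordinate $i$ is \emph{robust} if
\[
 \bfe_i\in\spn{A,H}\quad\text{and}\quad\bfe_i\in\spn{A-\bfv,H}\ \text{ for all }\bfv\in A.
\]
Let $\rho(\alpha)$ be the probability of this event, which again is the same for all $i$.

\begin{proposition}\label{prop:robust}
For all $\alpha>0$ and $\theta>0$,
\[
 \rho(\alpha)+\theta\,U(\alpha)\geq1-e^{-\theta}-\frac{\theta W\alpha^2}{m}-\frac{k\alpha^2}{m^2}.
\]
\end{proposition}

To prove this, let $V=\spn{B,H_1}$, and let $X$ be the number of residuals that lie in $V$. Each such residual gives a way to recover $x_i$. The next two lemmas show that, up to small errors, recovery implies $X\geq1$, and $X\geq2$ implies robustness. The first uses the hints $H_1$, and the second uses $H_2$.

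\begin{lemma}\label{lem:zero}
$\Prob\{X=0\}\leq U(\alpha)+W\alpha^2/m$.
\end{lemma}
\begin{proof}
Suppose that $\bfe_i\in\spn{A}$, and write $\bfe_i=\bfb+\sum_{\bfu}a_{\bfu}\bfu$, where $\bfb\in\spn{B}$ and the sum is over the columns of $A$ outside $B$. Since $b_i=0$, some $a_{\bfu}$ is nonzero. Setting the $i$-th entries to zero gives $\mathbf{0}=\bfb+\sum_{\bfu}a_{\bfu}\bar\bfu$, so some residual $\bfy$ lies in $\spn{B,C-\bfy}$. If also $X=0$, then $\bfy\notin V$. We bound the probability that such a residual exists by the expected number of them. By~\eqref{eq:mecke}, applied to $C$ given $B$ and $H_1$,
\begin{multline}\label{eq:zero}
 \Prob\{X=0,\ \bfe_i\in\spn{A}\}\\
 \leq\alpha\int\Prob\{\bfy\in\spn{B,C},\ \bfy\notin\spn{B,H_1}\}\,d\nu_i(\bfy).
\end{multline}

Fix $\bfy$, condition on $B$, and let $q$ be the conditional probability that $\bfy\in\spn{B,C}$. Put $s=\lfloor m/\alpha\rfloor$. Since $m\nu\geq s\alpha\nu_i$, we can generate $H_1$ as the union of $s$ independent copies of $C$ and one further Poisson sample. Hence, $\bfy\notin\spn{B,H_1}$ has conditional probability at most $(1-q)^s$. As $C$ and $H_1$ are independent, the event in the integrand has conditional probability at most
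\[
 q(1-q)^s\leq\frac1{s+1}\leq\frac{\alpha}{m},
\]
where we used that $(s+1)q(1-q)^s$ is a binomial probability. Since $|\nu_i|\leq W$, the right side of~\eqref{eq:zero} is at most $W\alpha^2/m$. Adding $\Prob\{\bfe_i\notin\spn{A}\}=U(\alpha)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:two}
$\Prob\{X\geq2\}\leq\rho(\alpha)+k\alpha^2/m^2$.
\end{lemma}
\begin{proof}
For $\bfv\in B$, let $V_{\bfv}=\spn{B-\bfv,H_1}$ and $D_{\bfv}=V\setminus V_{\bfv}$. Call $\bfv$ \emph{bad} if $D_{\bfv}$ contains at least two residuals and no element of $H_2$.

We first show that $i$ is robust if $X\geq2$ and no column is bad. Let $\bfu_1,\bfu_2$ be two columns whose residuals lie in $V$. Either of them, together with $V$, spans $\bfe_i$. Thus $\bfe_i\in\spn{A,H}$, and this remains true after deleting a column outside $B$. Now delete a column $\bfv\in B$. If $\bar\bfu_1$ or $\bar\bfu_2$ lies in $V_{\bfv}$, then $\bfe_i\in\spn{\bfu_1,\bfu_2,V_{\bfv}}$. Otherwise, both residuals lie in $D_{\bfv}$, and since $\bfv$ is not bad, so does some $\bfh\in H_2$. As $\dim V\leq\dim V_{\bfv}+1$, we get $V=\spn{V_{\bfv},\bfh}$. In both cases, $\bfe_i\in\spn{A-\bfv,H}$.

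It remains to bound the probability that a bad column exists. Condition on $B$ and $H_1$, fix $\bfv\in B$, and let $x=\nu_i(D_{\bfv})$. The numbers of elements of $C$ and of $H_2$ in $D_{\bfv}$ are independent Poisson variables. The first has mean $\alpha x$, so it is at least two with probability at most $(\alpha x)^2/2$. The second has mean at least $mx$ by~\eqref{eq:nu}. Hence, $\bfv$ is bad with probability at most
\[
 \frac{(\alpha x)^2}{2}\,e^{-mx}\leq\frac{\alpha^2}{m^2},
\]
since $e^{mx}\geq(mx)^2/2$. Finally, $D_{\bfv}\neq\emptyset$ requires $\bfv\notin\spn{B-\bfv}$. The columns with this property are linearly independent, so there are at most $k$ of them. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Given $B$ and $H_1$, the variable $X$ is Poisson with mean $\ell=\alpha\nu_i(V)$. Therefore,
\begin{align*}
 \Prob\{X\geq2\}+\theta\,\Prob\{X=0\}
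 &=1-\E\bigl[(1+\ell-\theta)e^{-\ell}\bigr]\\
 &\geq1-e^{-\theta},
\end{align*}
because $1+\ell-\theta\leq e^{\ell-\theta}$. Now apply Lemmas~\ref{lem:zero} and~\ref{lem:two} to the left side.
\end{proof}

\section{An Integral Inequality for Robust Recovery}\label{sec:integral}
Proposition~\ref{prop:robust} shows that $\rho(\alpha)$ is large whenever $U(\alpha)$ is small. We now show that $\rho(\alpha)$ cannot be large too early.

\begin{proposition}\label{prop:integral}
For every $\eps>0$,
\[
 \int_\eps^\infty\frac{\rho(\alpha)}{\alpha^2}\,d\alpha\leq1+\frac{4mW}{\eps k}.
\]
\end{proposition}
\begin{proof}
Call a column $\bfv\in A$ \emph{essential} if $\bfv\notin\spn{A-\bfv,H}$. Consider the essential columns together with the vectors $\bfe_j$ for all robust $j$. They lie in $\spn{A,H}$, and we claim that they are linearly independent. Indeed, if $\bfv$ is essential, then all the other vectors in this list lie in $\spn{A-\bfv,H}$, so $\bfv$ has coefficient zero in every linear relation among them. What remains are distinct unit vectors, which proves the claim. Hence,
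\begin{equation}\label{eq:count}
 \#\{\text{robust }j\}+\#\{\text{essential }\bfv\}\leq\dim\spn{A,H}.
\end{equation}

Let $r_n=\E[\dim\spn{\bfv_1,\ldots,\bfv_n,H}]\leq k$, and let
\[
 r(\alpha)=\E[\dim\spn{A,H}]=\sum_{n\geq0}r_n\,e^{-\alpha k}\frac{(\alpha k)^n}{n!}.
\]
Given $N=n\geq1$, the last column is essential with probability $r_n-r_{n-1}$, and by exchangeability so is each of the others. Thus, the expected number of essential columns is
\[
 \sum_{n\geq1}n(r_n-r_{n-1})\,e^{-\alpha k}\frac{(\alpha k)^n}{n!}=\alpha r'(\alpha),
\]
as is seen by differentiating the series for $r$ term by term. Taking expectations in~\eqref{eq:count} and dividing by $\alpha^2$ gives
\[
 \frac{k\rho(\alpha)}{\alpha^2}\leq\frac{r(\alpha)-\alpha r'(\alpha)}{\alpha^2}
 =-\frac{d}{d\alpha}\,\frac{r(\alpha)}{\alpha}.
\]
The integral of the right side over $[\eps,\infty)$ is $r(\eps)/\eps$. Since the dimension is at most the number of columns and hints, $r(\eps)\leq\eps k+4mW$, and the proposition follows.
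\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=(W^2/k)^{1/6}$. We may assume that $\eps<1$, since otherwise~\eqref{eq:main} is trivial. Choose $m=W/\eps^4$, so that
\[
 \frac{W}{m}=\eps^4\qquad\text{and}\qquad\frac{k}{m^2}=\frac{mW}{k}=\eps^2.
\]
Put $c=\pi/4$. Applying Proposition~\ref{prop:robust} with $\theta=\alpha^2/c$ and dividing by $\theta$, we obtain
\begin{equation}\label{eq:pointwise}
 U(\alpha)+c\,\frac{\rho(\alpha)}{\alpha^2}\geq g(\alpha)-\eps^4\alpha^2-c\eps^2,
\end{equation}
where $g(\alpha)=c(1-e^{-\alpha^2/c})/\alpha^2$. Integration by parts gives
\[
 \int_0^\infty g(\alpha)\,d\alpha=2\int_0^\infty e^{-\alpha^2/c}\,d\alpha=\sqrt{\pi c}=\frac{\pi}{2}.
\]
Since $g(\alpha)\leq\min\{1,c/\alpha^2\}$, at most $\eps+c\eps$ of this integral comes from outside $[\eps,1/\eps]$.

Now integrate~\eqref{eq:pointwise} over $[\eps,1/\eps]$, and bound the left side from above by~\eqref{eq:area} and Proposition~\ref{prop:integral}. This yields
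\[
 \frac{\E[\tau_i]}{k}+c(1+4\eps)\geq\frac{\pi}{2}-(\eps+c\eps)-\frac{\eps}{3}-c\eps.
\]
Hence, $\E[\tau_i]/k\geq\pi/4-(4/3+6c)\eps$. Since $4/3+6c<7$, this proves~\eqref{eq:main}.
\end{proof}

\section{Conclusion}
We derived the $\pi/4$ lower bound of~\cite{beg} from a Poisson estimate at a single coordinate and the dimension count~\eqref{eq:count}. The resulting inequality is uniform in the field, the coefficient distribution, and the degree distribution, and it allows column weights $W=o(\sqrt{k})$. We did not try to optimize its error term.

Our argument gives no bound for weights of order $\sqrt{k}$ or larger. Results on growing weights over infinite fields are announced in~\cite{beg}. It also leaves open whether $\pi/4$ is a lower bound for all linear codes. The count~\eqref{eq:count} holds for every code, so the part that needs a replacement is Proposition~\ref{prop:robust}, where~\eqref{eq:nu} lets one small set of hints serve all coordinates.

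\section*{AI Statement}
The proof was found, and this paper was written, by Claude, an AI model developed by Anthropic.

\end{document}
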